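\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[letterpaper, margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true, allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]

\newcommand{\eps}{\varepsilon}
\newcommand{\sfT}{\mathsf{T}}
\newcommand{\OR}{\mathsf{OR}}
\newcommand{\PAR}{\mathsf{PAR}}
\DeclareMathOperator{\nnz}{nnz}
\DeclareMathOperator{\Size}{S}

\title{Kronecker Powers, Power Means, \\ and the Duality Theorem for Depth-2 Circuits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We revisit the size of depth-2 linear circuits for the Kronecker powers of a fixed matrix. The duality theorem of Alman and Li states that its exponential growth rate is the supremum, over $\alpha\in[0,1]$, of the asymptotic $\alpha$-volume of the matrix. They proved this once through Strassen's theory of asymptotic spectra, and again through a longer direct analysis of rebalancing.

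We give a proof of under a page, which covers linear circuits, coverings and partitions together. We charge $(a^\eps+b^\eps)^{1/\eps}$ for a gate with $a$ wires on one side and $b$ on the other. This is within a constant factor of its true cost, and a rebalancing step multiplies it by exactly a sum of power means. That sum tends to an $\alpha$-volume as $\eps\to0$, and the theorem follows by induction. The same argument shows that rebalancing any finite family of decompositions meets the volume lower bound for the $n$th power up to a factor $e^{O(\sqrt n)}$.
\end{abstract}

\section{Introduction}

The Kronecker product $A\otimes B$ of two matrices is obtained from $A$ by replacing each entry $A[i,j]$ with the block $A[i,j]\cdot B$. We write $M^{\otimes n}$ for the product of $n$ copies of $M$, with $M^{\otimes 0}=[1]$. The Walsh--Hadamard transform and the disjointness matrix arise in this way from
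\[
H=\begin{bmatrix}1&1\\1&-1\end{bmatrix}
\qquad\text{and}\qquad
R=\begin{bmatrix}1&1\\1&0\end{bmatrix}.
\]
This paper concerns the number of wires that a depth-2 circuit needs to compute $M^{\otimes n}$, when $M$ is fixed and $n$ grows.

\subsection{Depth-2 Linear Circuits}

A depth-2 linear circuit for a matrix $A$ is a \emph{decomposition} $D$ of the form $A=\sum_i U_iV_i^\sfT$, with one rank-1 term for each middle gate. Let $u_i=\nnz(U_i)$ and $v_i=\nnz(V_i)$ count the nonzero entries of the two vectors. The \emph{size} of $D$ is $\sum_i(u_i+v_i)$. For $\alpha\in[0,1]$, its \emph{$\alpha$-volume} is
\[
\rho_D(\alpha)=\sum_i u_i^\alpha v_i^{1-\alpha}.
\]
Let $\sigma(M)$ and $\sigma_\alpha(M)$ be the exponential growth rates of the least size and the least $\alpha$-volume of a decomposition of $M^{\otimes n}$. For a binary matrix, one may also restrict to coverings ($\OR$) or partitions ($\PAR$) of its $1$s by rectangles. Formal definitions appear in Section~\ref{sec:prelim}.

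\subsection{Rebalancing and Recent Work}

Taking Kronecker powers of one fixed circuit is usually wasteful. It is better to expand one factor at a time, choosing the next decomposition separately for each gate built so far. This method, called \emph{rebalancing}, goes back to Jukna and Sergeev~\cite{JS13}. Alman, Guan, and Padaki~\cite{AGP23} and Sergeev~\cite{Ser22} gave conditions under which it achieves the $1/2$-volume. Alman and Li then introduced the $\alpha$-volumes and determined exactly what rebalancing achieves.

\begin{theorem}[Duality {\cite[Theorem 4.1]{AL25}}]\label{intro:main}
Every matrix $M$ satisfies $\sigma(M)=\sup_{\alpha\in[0,1]}\sigma_\alpha(M)$. For binary $M$, the same identity holds in the $\OR$ and $\PAR$ models.
\end{theorem}

This is the main theorem of~\cite{AL25}, and the source of its $O(N^{1.2495})$-size circuits for the $N\times N$ disjointness matrix. Two proofs are given there. The first encodes circuits in a semiring, verifies the axioms of a Strassen preorder, and applies Strassen's duality theorem~\cite{Str88}. The second~\cite[Appendix B]{AL25} studies the lower envelope of finitely many volume functions. It handles envelopes with log-concave breakpoints by a time-dependent selection rule, and reduces to that case by repeatedly modifying the family of decompositions.

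More recently, Ye~\cite{Ye26a} improved the disjointness bound by combining a finite-state form of rebalancing with hole fixing. Li and Ye~\cite{LY26} applied rebalancing to the degrees of circuits. Ye~\cite{Ye26b} developed a general theory of \emph{colored volume} which contains size rebalancing as a special case, and whose tools include type classes, hole fixing, minimax and concave envelopes. These works have broader aims than ours, and we use none of their results. Our comparison with~\cite{LY26,Ye26b} concerns their stated frameworks only, not the details of their proofs.

\subsection{Direct Approach via Power Means}

We prove Theorem~\ref{intro:main} from the identity
\begin{equation}\label{eq:identity}
(au)^\eps+(bv)^\eps=(a^\eps+b^\eps)\bigl(\alpha u^\eps+(1-\alpha)v^\eps\bigr),
\qquad\text{where }\alpha=\frac{a^\eps}{a^\eps+b^\eps}.
\end{equation}
The other ingredients are the convergence of power means to the geometric mean, the compactness of $[0,1]$, and one induction. In particular, we never examine how the volume functions of different decompositions relate to each other.

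The rebalancing recurrence and the use of compactness come from~\cite[Appendix B]{AL25}. The potential $(a^\eps+b^\eps)^{1/\eps}$ and identity~\eqref{eq:identity} come from the analysis of exponential weights in online learning~\cite{Vov90,LW94,FS97}; see~\cite[Chapter 2]{CL06}. Our contribution is the observation that this potential can replace both Strassen's theorem and the analysis of envelopes.

\subsection{Application: Rebalancing a Fixed Family}

The argument also gives an explicit bound when only finitely many decompositions are allowed.

\begin{theorem}[Theorem~\ref{thm:family}]
Let $\mathcal D$ be a nonempty finite family of decompositions of a nonzero matrix $M$, and put $\rho=\max_{\alpha\in[0,1]}\min_{D\in\mathcal D}\rho_D(\alpha)$. The smallest circuit for $M^{\otimes n}$ obtained by rebalancing $\mathcal D$ has size between $\rho^n$ and $e^{O(\sqrt n)}\rho^n$.
\end{theorem}

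By comparison, \cite[Theorem B.2]{AL25} has an unspecified factor $2^{o(n)}$, and assumes that $\mathcal D$ contains the decompositions into rows and into columns. In their log-concave special case they obtain a constant factor, which we do not recover.

\section{Technical Overview}

\paragraph{Size and Volume}
Suppose a gate has $a$ wires on one side and $b$ on the other. Expanding it with a decomposition $D$ replaces it by gates of shapes $(au_i,bv_i)$. Under this step, the charge $a^\alpha b^{1-\alpha}$ is multiplied by exactly $\rho_D(\alpha)$. However, this charge can be exponentially smaller than the true cost $a+b$. We would like a charge which is comparable to the true cost and still evolves like a volume.

\paragraph{The Potential}
Consider $\Phi_\eps(a,b)=(a^\eps+b^\eps)^{1/\eps}$ for a small constant $\eps>0$. It lies between $\max(a,b)$ and $2^{1/\eps}\max(a,b)$. By~\eqref{eq:identity}, the step above multiplies it by
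\[
\sum_i\bigl(\alpha u_i^\eps+(1-\alpha)v_i^\eps\bigr)^{1/\eps}\approx\rho_D(\alpha),
\]
where $\alpha$ depends on the gate being expanded but not on $D$. Each gate therefore names its own value of $\alpha$, and we expand it with a decomposition that is good for that value. The large constant $2^{1/\eps}$ is paid only once, so it does not affect the growth rate.

\subsection{Outline}

Section~\ref{sec:prelim} fixes notation and recalls the behavior of power means. Section~\ref{sec:main} proves the duality theorem. Section~\ref{sec:family}, which is not needed for that proof, treats fixed families.

\section{Preliminaries}\label{sec:prelim}

\subsection{Measures of Matrices}

We work over $\mathbb K$, which is a field, the Boolean semiring, or the semiring $\mathbb N$. In the last two cases all matrices to be decomposed are binary. A \emph{decomposition} $D$ of $A$ is a finite sum $A=\sum_iU_iV_i^\sfT$ with nonzero vectors $U_i,V_i$ over $\mathbb K$; discarding zero terms never increases size or volume. The \emph{shape} of the $i$th term is $(u_i,v_i)=(\nnz(U_i),\nnz(V_i))$.

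Boolean decompositions are exactly coverings by rectangles. Decompositions over $\mathbb N$ are exactly partitions into rectangles, since the entries of $A$ are at most $1$. Thus the three choices of $\mathbb K$ give the three models of Theorem~\ref{intro:main}. In each of them, $\otimes$ distributes over sums, and
\begin{equation}\label{eq:kron}
(UV^\sfT)\otimes(U'V'^\sfT)=(U\otimes U')(V\otimes V')^\sfT,
\qquad
\nnz(U\otimes U')=\nnz(U)\nnz(U').
\end{equation}

Let $\Size(A)$ and $\Size_\alpha(A)$ be the infima of $\sum_i(u_i+v_i)$ and of $\rho_D(\alpha)$ over all decompositions $D$ of $A$. Both are submultiplicative by~\eqref{eq:kron}, so by Fekete's lemma we may define
\[
\sigma(M)=\lim_{n\to\infty}\Size(M^{\otimes n})^{1/n},
\qquad
\sigma_\alpha(M)=\lim_{n\to\infty}\Size_\alpha(M^{\otimes n})^{1/n}.
\]

\subsection{Inequalities}

The following facts are classical~\cite{HLP52,Hoe63}. The duality theorem needs only the monotonicity and the limit.

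\begin{lemma}[Power means]\label{lem:means}
Fix $u,v>0$ and $\alpha\in[0,1]$. The mean $\mu_\eps=(\alpha u^\eps+(1-\alpha)v^\eps)^{1/\eps}$ is nondecreasing in $\eps>0$, and tends to $u^\alpha v^{1-\alpha}$ as $\eps\to0$. Moreover,
$\mu_\eps\leq u^\alpha v^{1-\alpha}\exp\bigl(\tfrac{\eps}{8}\ln^2(u/v)\bigr)$.
\end{lemma}

\begin{proof}
We have $\ln\mu_\eps=g(\eps)/\eps$, where $g(\eps)=\ln(\alpha u^\eps+(1-\alpha)v^\eps)$. Here $g(0)=0$ and $g'(0)=\ln(u^\alpha v^{1-\alpha})$, which gives the limit. Also $g''(\eps)=\beta(1-\beta)\ln^2(u/v)$ with $\beta=\alpha u^\eps e^{-g(\eps)}\in[0,1]$. So $g$ is convex, which gives monotonicity, and $g''\leq\frac14\ln^2(u/v)$, which gives the last bound by Taylor's theorem.
\end{proof}

\section{Power Means of Depth-2 Circuits}\label{sec:main}

Fix a matrix $M$. For prices $a,b>0$ on the two layers of wires, let
\[
F_n(a,b)=\inf\sum_i(au_i+bv_i),
\]
where the infimum is over decompositions of $M^{\otimes n}$. In particular, $F_n(1,1)=\Size(M^{\otimes n})$.

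\begin{lemma}[Rebalancing step]\label{lem:step}
If $M^{\otimes k}$ has a decomposition with shapes $(u_i,v_i)$, then for all $n\geq k$ and $a,b>0$,
\[
F_n(a,b)\leq\sum_iF_{n-k}(au_i,bv_i).
\]
\end{lemma}

\begin{proof}
Write $M^{\otimes k}=\sum_iU_iV_i^\sfT$. For each $i$ separately, take any decomposition $M^{\otimes(n-k)}=\sum_jU_{ij}V_{ij}^\sfT$, with shapes $(u_{ij},v_{ij})$. By~\eqref{eq:kron},
\[
M^{\otimes n}=\sum_i\sum_j(U_i\otimes U_{ij})(V_i\otimes V_{ij})^\sfT,
\]
which costs $\sum_i\sum_j(au_i\cdot u_{ij}+bv_i\cdot v_{ij})$. Now take the infimum for each $i$.
\end{proof}

For $\eps>0$, define the potential and the smoothed volume by
\[
\Phi_\eps(a,b)=(a^\eps+b^\eps)^{1/\eps},
\qquad
\rho_{D,\eps}(\alpha)=\sum_i\bigl(\alpha u_i^\eps+(1-\alpha)v_i^\eps\bigr)^{1/\eps}.
\]
Raising~\eqref{eq:identity} to the power $1/\eps$ and summing over the terms of $D$ gives
\begin{equation}\label{eq:key}
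\sum_i\Phi_\eps(au_i,bv_i)=\Phi_\eps(a,b)\cdot\rho_{D,\eps}(\alpha)
\qquad\text{for }\alpha=\frac{a^\eps}{a^\eps+b^\eps}.
\end{equation}

\subsection{The Duality Theorem}

\begin{theorem}\label{thm:main}
In each of the three models, $\sigma(M)=\sup_{\alpha\in[0,1]}\sigma_\alpha(M)$.
\end{theorem}

\begin{proof}
Since $u^\alpha v^{1-\alpha}\leq u+v$, we have $\sigma_\alpha(M)\leq\sigma(M)$ for every $\alpha$. For the converse, fix any $s>\sup_\alpha\sigma_\alpha(M)$. We show that $\sigma(M)\leq s$.

We first choose $\eps$. For an integer $m\geq1$, let $O_m$ be the set of $\alpha\in[0,1]$ such that
\[
\rho_{D,1/m}(\alpha)<s^k
\quad\text{for some $1\leq k\leq m$ and some decomposition $D$ of $M^{\otimes k}$.}
\]
Each $O_m$ is open in $[0,1]$, and $O_m\subseteq O_{m+1}$ by Lemma~\ref{lem:means}. These sets cover $[0,1]$: as $\sigma_\alpha(M)<s$, some decomposition $D$ of some $M^{\otimes k}$ with $k\geq1$ has $\rho_D(\alpha)<s^k$, and $\rho_{D,1/m}(\alpha)\to\rho_D(\alpha)$ by the same lemma. By compactness, $O_m=[0,1]$ for some $m$. Fix this $m$, and put $\eps=1/m$ and $K=\max_{0\leq n<m}\Size(M^{\otimes n})/s^n$.

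We now prove by induction on $n$ that
\begin{equation}\label{eq:claim}
F_n(a,b)\leq Ks^n\,\Phi_\eps(a,b)\qquad\text{for all }a,b>0.
\end{equation}
For $n<m$, this holds because $F_n(a,b)\leq\Size(M^{\otimes n})\max(a,b)$ and $\max(a,b)\leq\Phi_\eps(a,b)$. For $n\geq m$, let $\alpha=a^\eps/(a^\eps+b^\eps)$, and take $k$ and $D$ witnessing that $\alpha\in O_m$. Lemma~\ref{lem:step}, the induction hypothesis and~\eqref{eq:key} give
\[
F_n(a,b)\leq Ks^{n-k}\sum_i\Phi_\eps(au_i,bv_i)
=Ks^{n-k}\,\Phi_\eps(a,b)\,\rho_{D,\eps}(\alpha)
\leq Ks^n\,\Phi_\eps(a,b).
\]
Setting $a=b=1$ in~\eqref{eq:claim} yields $\Size(M^{\otimes n})\leq2^mKs^n$ for all $n$. Hence $\sigma(M)\leq s$.
\end{proof}

\subsection{Discussion}

The proof has a reading in terms of online learning. Follow one gate through its successive expansions, and regard its two sides as experts who gain $\ln u_i$ and $\ln v_i$ in each round. Then $(\alpha,1-\alpha)$ is the exponential-weights distribution with learning rate $\eps$. Having small regret means that the larger side of the final gate is not much more than the product of the factors $u_i^\alpha v_i^{1-\alpha}$ met along the way. Summing these products over all gates produces the volumes.

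Compactness serves only to bound the powers $k$ and to choose one $\eps$ for all $\alpha$. If the decompositions are given in advance, it can be avoided, as we show next.

\section{Rebalancing a Fixed Family}\label{sec:family}

Let $\mathcal D$ be a nonempty finite family of decompositions of $M\neq0$, and put $C(\alpha)=\min_{D\in\mathcal D}\rho_D(\alpha)$. Choose $L>0$ so that $|\ln(u/v)|\leq L$ for every shape $(u,v)$ occurring in $\mathcal D$.

As in~\cite[Appendix B]{AL25}, a rebalancing of $\mathcal D$ is described by a rooted tree with all leaves at depth $n$. Each internal node is labeled by a member of $\mathcal D$ and has one child for each of its terms. Taking the Kronecker product of the terms along each root-to-leaf path gives a decomposition of $M^{\otimes n}$. Let $T_n(a,b)$ be the least cost of such a decomposition at prices $a,b$. Since the subtrees of the root can be chosen independently,
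\begin{equation}\label{eq:tree}
T_0(a,b)=a+b,
\qquad
T_n(a,b)=\min_{D\in\mathcal D}\sum_iT_{n-1}(au_i,bv_i).
\end{equation}

\begin{theorem}\label{thm:family}
For $n\geq1$ and $a,b>0$, let $B=\max_{\alpha\in[0,1]}C(\alpha)^na^\alpha b^{1-\alpha}$. Then
\[
B\leq T_n(a,b)\leq2e^{2L\sqrt n}\,B.
\]
\end{theorem}

Taking $(a,b)=(1,\lambda)$ recovers the weak and strong duality statements of~\cite[Theorems B.1 and B.2]{AL25}, uniformly in $\lambda$. (The factor printed there as $\lambda^\alpha$ is $\lambda^{1-\alpha}$ under the present definition of $\rho_D$.)

\begin{proof}
For each $\alpha$, induction on~\eqref{eq:tree}, starting from $a+b\geq a^\alpha b^{1-\alpha}$, shows that $T_n(a,b)\geq C(\alpha)^na^\alpha b^{1-\alpha}$. This is the lower bound.

For the upper bound, we first treat $a=b=1$. Let $\rho=\max_\alpha C(\alpha)$ and $\gamma=e^{\eps L^2/8}\rho$. By Lemma~\ref{lem:means}, every $\alpha$ has some $D\in\mathcal D$ with $\rho_{D,\eps}(\alpha)\leq\gamma$. Since $T_0\leq2\Phi_\eps$, induction using~\eqref{eq:key} and~\eqref{eq:tree} gives $T_n\leq2\gamma^n\Phi_\eps$ at all prices. Choosing $\eps=2/(L\sqrt n)$, we obtain
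\begin{equation}\label{eq:balanced}
T_n(1,1)\leq2\cdot2^{L\sqrt n/2}\,e^{L\sqrt n/4}\,\rho^n\leq2e^{L\sqrt n}\rho^n.
\end{equation}
This argument applies equally when the shapes are arbitrary pairs of positive reals.

Next suppose that $|\ln(a/b)|\leq nL$. Replace every shape $(u,v)$ in $\mathcal D$ by $(a^{1/n}u,b^{1/n}v)$. Each root-to-leaf path has $n$ edges, so $T_n(1,1)$ for the new family equals $T_n(a,b)$ for the old one. For the new family, $\rho^n$ equals $B$, and $2L$ can serve in place of $L$. The bound now follows from~\eqref{eq:balanced}.

Finally, suppose that $a>e^{nL}b$; the case $b>e^{nL}a$ is symmetric. The shape $(u,v)$ of any leaf has $v\leq e^{nL}u$, so $au+bv\leq2au$. Labeling every internal node by a member of $\mathcal D$ that minimizes $\rho_D(1)=\sum_iu_i$ then gives $T_n(a,b)\leq2aC(1)^n\leq2B$.
\end{proof}

\end{document}
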